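\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}

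\title{On the lifting of a non-versal Barsotti-Tate group over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any height 2 Barsotti-Tate group over a complete curve $C$ of genus at least $2$ in characteristic $p$. We determine exactly when the pair $(C,G)$ lifts to the Witt ring, and when the lifting is unique. For ramified rings we prove an optimal bound. If $G$ has non-constant Newton polygon and inseparable degree $p^n$, then a lifting requires ramification index at least $p^n$, and after one separable covering of $C$ a lifting exists over every ring with ramification index at least $p^n$. We apply this to curves mapping to a Shimura curve.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Grothendieck and Illusie \cite{Ill}, a Barsotti-Tate (BT) group over an affine scheme extends to any nilpotent thickening. Over a complete curve there is an obstruction. Xia \cite[Theorem 1.2]{Xia} showed that for a height 2 group whose Kodaira-Spencer map is an isomorphism, the obstruction can be removed by moving the curve, so that the curve and the group together have a unique lifting to the Witt ring. In this paper we make no assumption on the Kodaira-Spencer map, and we allow ramified rings. The main difficulty lies with the groups whose Kodaira-Spencer map is zero, for which a first order motion of the curve has no effect on the obstruction.

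Xia's lifting is closely related to the canonical liftings of Mochizuki \cite{Moc} and of Lan, Sheng, Yang and Zuo \cite{LSYZ}, where the Higgs field is also assumed to be an isomorphism. Groups which are only generically versal appear in the work of Krishnamoorthy \cite{Kri}, who attaches them to rank 2 local systems and applies Xia's theorem to the everywhere versal ones. In the negative direction, Cheng \cite{Che} uses non-abelian Hodge theory \cite{OV} to obstruct liftings of abelian schemes over curves modulo $p^2$, and proves an Arakelov inequality for those which lift. An obstruction modulo $p^2$ does not rule out a ramified lifting, and we will see that such liftings do occur.

\subsection{Main results}
Let $k$ be an algebraically closed field of characteristic $p>0$; the prime $2$ is allowed. Put $W=W(k)$. The letter $R$ always stands for the ring of integers in a finite extension of $W[1/p]$, with uniformizer $\pi$ and ramification index $e$. Let $C$ be a smooth proper connected curve of genus $g\geq 2$ over $k$, with absolute Frobenius $F$, and let $G$ be a BT group of height 2 over $C$. A \emph{lifting} of $(C,G)$ to $R$ is a smooth proper curve over $R$ with a BT group on it, together with an identification of the special fiber with $(C,G)$.

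Groups of dimension $0$ or $2$ are \'etale or multiplicative, and extend uniquely to every lifting of $C$. So we assume that $G$ has dimension $1$. Its Kodaira-Spencer map is then a map of line bundles
\[\ks_G: T_C\longrightarrow N_G:=t_G\otimes t_{G^*}.\]
We call $G$ \emph{ordinary} or \emph{supersingular} if all its fibers are so, and \emph{mixed} otherwise. A supersingular $G$ is the twist of a fiber $G_c$ by a representation $\pi_1(C,c)\to\Aut(G_c)$; see Section \ref{constant}. We write $E_G$ for the $\Q_p$-subalgebra of the quaternion algebra $\End(G_c)[1/p]$ generated by the image.

\begin{thm}\label{main W}
The pair $(C,G)$ lifts to $W$ if and only if one of the following holds:
\begin{enumerate}
\item $\ks_G\neq0$;
\item $G$ is ordinary;
\item $G$ is supersingular and $E_G$ is a field, unramified over $\Q_p$.
\end{enumerate}
In case (1) the universal deformation ring of the pair is $W[[s_1,\dots,s_r]]$, where $r$ is the number of zeros of $\ks_G$, counted with multiplicity. The pair has exactly one lifting to $W$ if and only if $\ks_G$ is an isomorphism. In all other liftable cases, infinitely many liftings of $C$ carry a lifting of $G$.
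\end{thm}

For a mixed $G$ there is a largest $n$ such that $G\cong F^{n*}H$ for a BT group $H$. We call $q=p^n$ the \emph{inseparable degree} of $G$. It is $1$ exactly when $\ks_G\ne0$, and separable coverings of $C$ do not change it (Corollary \ref{degree}).

\begin{thm}\label{main R}
Let $G$ be mixed, of inseparable degree $q=p^n$.
\begin{enumerate}
\item If $(C,G)$ lifts to $R$, then $e\geq q$.
\item There is a finite separable covering $D\to C$ by a smooth connected curve such that, for every $R$,
\[(D,G_D)\text{ lifts to }R\quad\Longleftrightarrow\quad e\geq q.\]
\item If $(C,G)$ lifts to $R/\pi^m$ for some $m>e\bigl(n+\frac1{p-1}\bigr)$, then it lifts to $R$.
\end{enumerate}
\end{thm}

\begin{rmk}
For the groups which are not mixed the answer is complete over every $R$. Ordinary pairs always lift, and a supersingular pair lifts to $R$ if and only if $E_G$ embeds in $R[1/p]$ (Proposition \ref{supersingular}).
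\end{rmk}

\begin{rmk}
The covering in Theorem \ref{main R}(2) cannot be omitted, and it cannot be replaced by a numerical condition such as the Arakelov inequality. For each $q>1$ there are two pairs with the same genus, Hodge degree and inseparable degree $q$, of which one lifts whenever $e\geq q$ and the other never lifts (Proposition \ref{not numerical}). For a fixed mixed pair with $1<q\le e$, Proposition \ref{criterion} gives an explicit sufficient condition for lifting to $R$, which is also necessary if $e<2p$. For $e\geq2p$ we have no explicit necessary and sufficient condition on a fixed pair, only the finite test in Theorem \ref{main R}(3).
\end{rmk}

\subsection{Structure of the paper}
Section \ref{example} contains the basic example. Sections \ref{nonzero} and \ref{constant} treat groups with nonzero Kodaira-Spencer map and groups with constant Newton polygon. The remaining groups are handled in Sections \ref{obstruction} and \ref{higher} in four steps:
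\begin{enumerate}[I]
\item Express the lifting problem as one gluing equation.
\item Show that its leading term cannot vanish if $e<q$.
\item Show that an approximate solution can be corrected to an exact one, and write out the equation modulo $\pi^{q+2}$.
\item Solve that equation on a curve of degree divisible by $p$ in a suitable surface over $C$.
\end{enumerate}
Section \ref{application} gives the application to Shimura curves. The lemma on surfaces used in Step IV is proved in Appendix \ref{appendix}.

\subsection{Notation}
For a BT group $G$ we write $G^*$ for the Serre dual, $\omega_G$ for the bundle of invariant differentials, and $t_G$ for its dual. The Dieudonn\'e crystal $\DD(G)$ is contravariant \cite{BBM}, so the Hodge filtration is
\[0\to\omega_G\to\DD(G)_C\to t_{G^*}\to0.\]
Pullbacks of functions, line bundles and cohomology classes often keep their names. A formal lifting of $(C,G)$ over $R$ is uniquely algebraizable: apply \cite[5.4.5]{EGA} to the curve and \cite[5.1.4]{EGA} to the finite group schemes of $p^i$-torsion, as in \cite[Section 4]{Xia}. We therefore work with formal liftings.

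\section{An example of a non-versal group}\label{example}

Take an indefinite quaternion division algebra over $\Q$ which is split at $p$, a maximal order in it, and a sufficiently small level prime to $p$. The abelian surfaces with an action of this order and a level structure, called fake elliptic curves, have a fine moduli space which is a smooth proper curve over $W$ \cite{Buz}. Let $\cX$ be a connected component and $X$ its special fiber, a curve of genus at least $2$. By Morita equivalence the BT group of the universal surface over $X$ is $H_X^{\oplus2}$, with $H_X$ of height 2. By the Serre-Tate theorem $\ks_{H_X}$ is an isomorphism. This is the example of \cite[Section 2]{Xia}.

Now let $f:C\to X$ be any non-constant map, and put $G=f^*H_X$. Then $N_G=f^*T_X$ and $\ks_G=df$. So $G$ is versal only when $f$ is \'etale, and $\ks_G=0$ when $f$ is inseparable. Again by the Serre-Tate theorem, a lifting of $(C,G)$ to $R$ is the same as a lifting of $C$ together with a lifting of $f$ to a map into $\cX_R$.

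\section{Groups with nonzero Kodaira-Spencer map}\label{nonzero}

We use the deformation theory of BT groups in the following form.

\begin{prop}[{\cite[4.4, 4.7, 4.8]{Ill}}]\label{Illusie}
Let $S\subset S'$ be defined by an ideal $J$ of square zero, with $p$ nilpotent on $S'$, and let $G$ be a BT group over $S$.
\begin{enumerate}
\item A deformation of $G$ over $S'$ has no nontrivial automorphism.
\item If $S'$ is affine, deformations exist, and their classes form a torsor under $H^0(S,N_G\otimes J)$. The torsor structure is compatible with base change.
\item Suppose that $G$ is the pullback of a BT group $H$ on a smooth $B$-scheme $Y$ along a map $S\to Y$, and that $f_0,f_1:S'\to Y$ are two $B$-morphisms extending this map. Then
\[[f_1^*H]-[f_0^*H]=\ks_H(f_1-f_0).\]
\end{enumerate}
\end{prop}

We normalize the sign of $\ks$ by (3). By (1) and (2), the local deformations of $G$ form a Zariski torsor under $N_G\otimes J$, whose class in $H^1$ is the obstruction to a global deformation.

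The next proposition rests on Xia's idea of absorbing this class into a change of the curve.

\begin{prop}\label{smooth}
If $\ks_G\neq0$, the deformation functor of $(C,G)$ on artinian local $W$-algebras with residue field $k$ is pro-represented by $W[[s_1,\dots,s_r]]$, where $r$ is the length of $Q=\operatorname{coker}(\ks_G)$.
\end{prop}

\begin{proof}
Let $A'\to A$ be a surjection whose kernel $I$ is killed by the maximal ideal, and fix a lifting of the pair to $A$. An affine open $U$ of the curve has a lifting to $A'$ which is unique up to isomorphism, and its automorphism group is $T_C(U)\otimes I$. By Proposition \ref{Illusie}, this group acts through $\ks_G$ on the $N_G(U)\otimes I$-torsor of liftings of the BT group. Since $\ks_G$ is injective, the local liftings of the pair have no automorphisms, and they form a torsor under the sheaf $Q\otimes I$. As $Q$ has finite support, global liftings exist. They form a torsor under $H^0(C,Q)\otimes I$, functorially in $A'\to A$.

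Thus the functor is unobstructed and its tangent space has dimension $r$. Choose a formal lifting over $B=W[[s_1,\dots,s_r]]$ which induces a bijection on tangent spaces. By the torsor property and induction on the length of $A$, it identifies local $W$-homomorphisms $B\to A$ with liftings to $A$.
\end{proof}

The following lemma is due to Xia \cite[Section 6]{Xia}. We include a proof which does not use crystals.

\begin{lemma}\label{descent}
If $\ks_G=0$, then $G\cong F^*H$ for a BT group $H$ over $C$.
\end{lemma}

\begin{proof}
The scheme $C\times_{F,C,F}C$ is a nilpotent thickening of the diagonal, say with ideal $J$. It is enough to extend the identity of $G$ to an isomorphism $\mathrm{pr}_1^*G\cong\mathrm{pr}_2^*G$. Indeed, the cocycle condition then holds by Proposition \ref{Illusie}(1), and $F$ is faithfully flat. The successive obstructions to such an extension are sections of the coherent sheaves $N_G\otimes J^i/J^{i+1}$, so we may complete at a closed point $c$. Let $z$ be a parameter at $c$. Over $k[[z]]$ the group $G$ is induced from the universal deformation of $G_c$ over $k[[y]]$ by a series $y=f(z)$, and $\ks_G=0$ means $f'=0$. Hence $f(z_1)=f(z_2)$ in $k[[z_1,z_2]]/(z_1^p-z_2^p)$, which gives the isomorphism.
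\end{proof}

The Hasse invariant is a section of $\omega_G^{p-1}$ which vanishes exactly at the supersingular points, and the same holds for $G^*$. Therefore $\deg N_G=0$ if $G$ is ordinary, while
\begin{equation}\label{degrees}
\deg\omega_G>0,\qquad \deg t_{G^*}<0,\qquad \deg N_G<0\qquad\text{if $G$ is mixed.}
\end{equation}

\begin{cor}\label{degree}
The inseparable degree of a mixed group $G$ is finite. It equals $p^n$ if and only if $G\cong F^{n*}H$ with $\ks_H\neq0$. In particular it is unchanged by separable coverings.
\end{cor}

\begin{proof}
If $G\cong F^{n*}H$, then $p^n$ divides $\deg\omega_G$. So there is a largest such $n$, and for it $\ks_H\ne0$ by Lemma \ref{descent}. Conversely, let $G\cong F^{n*}H$ and let $c$ be a point where $\ks_H$ does not vanish. The series $f(z)$ which classifies $G$ at $c$ has order exactly $p^n$. For a pullback by $F^{n+1}$ it would have order at least $p^{n+1}$.
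\end{proof}

\section{Groups with constant Newton polygon}\label{constant}

\begin{prop}\label{ordinary}
If $G$ is ordinary, then $(C,G)$ lifts to $W$. More precisely, one of the following holds.
\begin{enumerate}
\item $G\cong F^{n*}H$ with $n\geq0$ and $\ks_H\neq0$, and every lifting of $C$ which carries a lifting of $H$ carries one of $G$.
\item Every lifting of $C$ carries a lifting of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{descent} repeatedly. Suppose the process stops, at $G\cong F^{n*}H$ with $\ks_H\ne0$. By Proposition \ref{smooth} the pair $(C,H)$ lifts to $W$. For any formal lifting $H'$ of $H$, the multiplicative part of $H$ lifts to $H'^{\,\mult}\subset H'$. The subgroup $H^{\mult}[p^n]$ is the kernel of the Frobenius isogeny $H\to F^{n*}H$, so $H'/H'^{\,\mult}[p^n]$ lifts $G$.

Otherwise $G\cong F^{n*}H_n$ for every $n$. The kernel of the Verschiebung $G\to H_n$ is \'etale of order $p^n$, and it splits $G[p^n]\to G^{\et}[p^n]$. Such a splitting is unique because $C$ is reduced. So $G=G^{\mult}\oplus G^{\et}$, and both factors extend to every lifting of $C$.
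\end{proof}

Now let $G$ be supersingular. It is then a one-dimensional formal group of exact height $2$ over $C$. By Lazard's theorem (\cite{Laz}; see also \cite[Section II.1]{HT}), the scheme of isomorphisms from $G_c\times C$ to $G$ is an inverse limit of finite \'etale coverings of $C$, and it is a torsor under $\Aut(G_c)$. Let $C_\infty$ be its connected component through the identity at $c$. Its Galois group $\Pi\subset\Aut(G_c)$ is the image of $\pi_1(C,c)$, and $E_G=\Q_p[\Pi]$. Note that $\ks_G=0$, since $G$ is constant over $C_\infty$.

\begin{prop}\label{supersingular}
If $G$ is supersingular, then $(C,G)$ lifts to $R$ if and only if the $\Q_p$-algebra $E_G$ embeds in $R[1/p]$. In that case every lifting of $C$ to $R$ carries a lifting of $G$.
\end{prop}

\begin{proof}
Let $(C',G')$ be a lifting. The covering $C_\infty$ lifts uniquely over each $C'\otimes R/\pi^m$, and $H^0(C_\infty,\cO)=k$. By Proposition \ref{Illusie} and induction on $m$, pullback is a bijection from the deformations of $G_c$ over $R/\pi^m$ to the deformations of $G_c\times C_\infty$ over the lifted covering. This bijection is $\Pi$-equivariant, and the deformation given by $G'$ is $\Pi$-invariant. We obtain a deformation of $G_c$ over $R$ whose class is fixed by $\Pi$, which means that all elements of $\Pi$ lift to it. The endomorphism ring of a one-dimensional formal group over $R$ acts faithfully on the Lie algebra. Hence $E_G$ embeds in $R[1/p]$.

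Conversely, suppose that $E_G$ embeds. Then it is $\Q_p$ or a quadratic field, and its ring of integers acts on $G_c$ and contains $\Pi$. We claim that $G_c$ lifts to $R$ with this action. This is clear for $\Q_p$. For a quadratic field, the canonical lifting of \cite[Section 2]{Gro} is such a lifting. It is defined over the integers of the completed maximal unramified extension of $E_G$, and this $W$-algebra embeds in $R$. Pull the lifted group back to any lifting of $C$, and twist each of its $p^i$-torsion subgroups by the lifted $\Pi$-covering. The result is a lifting of $G$.
\end{proof}

\section{The obstruction for a Frobenius pullback}\label{obstruction}

In this section and the next, $G=F^{n*}H$ is mixed, $q=p^n>1$, and
\[\theta:=\ks_H:T_C\to N:=N_H\]
is nonzero. Thus $N_G=N^q$, and $H^0(C,N^q)=0$ by \eqref{degrees}. By Proposition \ref{Illusie},
\begin{equation}\label{unique}
\text{$G$ has at most one deformation over a given lifting of $C$ to $R/\pi^m$.}
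\end{equation}

\subsection{Step I}
Let $(\cC,\cH)$ be the universal formal deformation of $(C,H)$, over the ring $B$ of Proposition \ref{smooth}. For an open subset $U$ of $C$ we write $\cU$ for the corresponding open subset of $\cC$. A \emph{chart} consists of the following data.
\begin{itemize}
\item An affine open covering $C=U_0\cup U_1$ such that $\theta$ is invertible on $U=U_0\cap U_1$, and a function $x$ on $\cU$ such that $dx$ is a basis of $\Omega^1_{\cU/B}$.
\item Coordinates $B=W[[s_1,\dots,s_r]]$. We let $\tau:B\to B$ act on $W$ as the $n$-th power of Frobenius and send each $s_l$ to $s_l^q$.
\item For $i=0,1$, an endomorphism $\Phi_i$ of $\cU_i$ over $\tau$ which is the $q$-th power map modulo $p$.
\end{itemize}
Charts exist: we can shrink $U$ by deleting finitely many of its points from $U_1$, and the $\Phi_i$ exist by smoothness. Fix a chart.

On $U$ we trivialize $T_C$, $N$ and $N^q$ by $\partial=\partial/\partial x$, $\theta(\partial)$ and $\theta(\partial)^q$. If $L$ is one of these bundles, its rational sections are thereby identified with rational functions, and
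\[H^1(C,L)=\cO(U)/\bigl(L(U_0)+L(U_1)\bigr).\]
We write $[\xi]_L$ for the class of $\xi\in\cO(U)$. Then $\theta[\xi]_T=[\xi]_N$ and $F^{n*}[\xi]_N=[\xi^q]_{N^q}$. As a section of $\Omega^1_C\otimes N$, the map $\theta$ is $dx$. For a form $\eta$ on $U$ we abbreviate $\eta(\xi\partial)$ to $\eta(\xi)$.

Write $\Phi_i^*x=x^q+p\tilde a_i$, and let $a_i\in\cO(U)$ be the reduction of $\tilde a_i$. Put
\[\ob=[a_0-a_1]_{N^q},\qquad \lambda=(q/p)\,x^{q-1}dx\in\Omega^1_C(U).\]
The composite of $d\Phi_i/p:T_C\to F^{n*}T_C$ with $F^{n*}\theta$ is defined on all of $U_i$. On $U$ it equals $da_i+\lambda$, so
\begin{equation}\label{regular}
da_i+\lambda\in(\Omega^1_C\otimes N^q)(U_i).
\end{equation}

\begin{lemma}\label{functorial}
Let $h:D\to C$ be a finite separable covering, and shrink $U_1$ so that $h$ is \'etale over $U$. Then $(D,h^*H)$ has a chart with open sets $U_i'=h^{-1}(U_i)$, whose coordinate reduces to $h^*x$ and whose functions $a_i'$ satisfy $a_i'-h^*a_i\in N^q(U_i')$. In particular its class $\ob$ is the pullback of the one on $C$.
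\end{lemma}

\begin{proof}
Let $\cC_W$ be the fiber of $\cC$ at $s_1=\dots=s_r=0$. Lift each $U_i'$ to $W$, and lift its map to $\cC_W$. Since $h$ is \'etale over $U$, these glue to $\tilde h:\cD\to\cC_W$. On the deformation space of $(D,h^*H)$ choose coordinates with origin $(\cD,\tilde h^*\cH)$. Extend $\tilde h^*x$ to a coordinate, and choose Frobenius liftings $\Phi_i'$. The maps $\tilde h\circ\Phi_i'$ and $\Phi_i\circ\tilde h$ agree modulo $p$. So modulo $p^2$ they differ by $p$ times a section of $h^*F^{n*}T_C$ over $U_i'$. The image of this section in $N^q$ is $a_i'-h^*a_i$.
\end{proof}

Let $\rho:B\to R$ be a local $W$-homomorphism, and write $\cU_R$ and $\cU_{i,R}$ for the base changes along $\rho$. Let $y$ be a function on $\cU_R$ with $y\equiv x^q\bmod\pi$. Since $x$ is an \'etale coordinate, there is a unique map $f_y:\cU_R\to\cU$ over $\rho\circ\tau$ which lifts $F^n$ and satisfies $f_y^*x=y$.

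\begin{lemma}\label{coordinate}
The rule $y\mapsto f_y^*\cH$ is a bijection onto the set of deformations $G'$ of $G|_U$ over $\cU_R$, and the same holds modulo each $\pi^m$. Write $G'\mapsto y(G')$ for the inverse, and trivialize $N_{G'}$ by $f_y^*\ks_{\cH}(\partial)$. Then the action in Proposition \ref{Illusie}(2) is addition to $y(G')$, and the Kodaira-Spencer map of $G'$ over $R$ is $dy(G')$. If $\gamma$ is an $R$-automorphism of $\cU_R$ which is trivial modulo $\pi$, then $y(\gamma^*G')=\gamma^*y(G')$.
\end{lemma}

\begin{proof}
The map $\ks_{\cH}$ is invertible on $\cU$. The statements on the action and on the Kodaira-Spencer map follow from Proposition \ref{Illusie}(3), and bijectivity follows by induction on $m$. Finally $f_y\circ\gamma=f_{\gamma^*y}$.
\end{proof}

A \emph{gluing datum} is a triple $(\gamma,G_0,G_1)$, where $\gamma$ is as in the lemma and $G_i$ is a deformation of $G|_{U_i}$ over $\cU_{i,R}$. The automorphism $\gamma$ is determined by $\gamma^*x$, which can be any function congruent to $x$ modulo $\pi$. It glues $\cU_{0,R}$ and $\cU_{1,R}$ to a lifting of $C$. The groups $G_i$ glue modulo $\pi^m$ if and only if the \emph{error}
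\[\Delta=\gamma^*y(G_0)-y(G_1)\]
is divisible by $\pi^m$. In that case the class in $H^1(C,N^q)$ of $\Delta/\pi^m\bmod\pi$ is the obstruction to extending the glued group modulo $\pi^{m+1}$ on the same curve. Smooth affine schemes lift uniquely up to isomorphism, and BT groups on them are unobstructed. Hence, for any given $\rho$, every lifting of $(C,G)$ to $R/\pi^m$ comes from a gluing datum.

Let $G_i^\circ$ be the base change of $\Phi_i^*\cH$ to $\cU_{i,R}$. It is a deformation of $G|_{U_i}$ with $y(G_i^\circ)=x^q+p\tilde a_i$.

\subsection{Step II}
The next proof uses the divided Frobenius, in the manner of \cite{DI} and \cite{OV}.

\begin{lemma}\label{mod p2}
The pair $(C,G)$ does not lift to $W/p^2$. In particular $\ob\neq0$.
\end{lemma}

\begin{proof}
Suppose $(C',G')$ is such a lifting. The value $M$ of $\DD(G)$ on $C'$ is a rank 2 bundle with a connection $\nabla$ and a line subbundle $L=\omega_{G'}$. Since $G$ is a Frobenius pullback, its Hodge filtration is horizontal. So $\nabla$ preserves $L+pM$.

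A local lifting $\phi$ of $F$ to $C'$ gives maps $F_\phi:\phi^*M\to M$ and $V_\phi:M\to\phi^*M$ with $V_\phi F_\phi=p$. Modulo $p$ the map $F_\phi$ kills $F^*\omega_G$, so $F_\phi(\phi^*l)\in pM$ for all $l\in L+pM$. Dividing the restriction to $\phi^*L$ by $p$, we get a map
\[\sigma_\phi:F^*\omega_G\to M/pM=\DD(G)_C.\]
It is injective, because $V_\phi\sigma_\phi$ is the inclusion of $F^*\omega_G$ in $F^*\DD(G)_C$. Let $\phi'$ be another lifting, let $z$ be a local coordinate, and write $\phi'^*z-\phi^*z=pb$. For $l\in L$ the Taylor formula gives
\[F_{\phi'}(\phi'^*l)-F_\phi(\phi^*l)=\sum_{i\geq1}\frac{p^i}{i!}\,b^i\,F_\phi\bigl(\phi^*\nabla_{\partial/\partial z}^{\,i}\,l\bigr).\]
Each term is zero, since $p^i/i!\in p\Z_p$ and the last factor lies in $pM$. Hence the $\sigma_\phi$ glue to an injection $\omega_G^p\to\DD(G)_C$. This is impossible: by \eqref{degrees}, the degree of $\omega_G^p$ exceeds the degrees of both $\omega_G$ and $t_{G^*}$.

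For $R=W$ the datum $(\mathrm{id},G_0^\circ,G_1^\circ)$ has error $p(\tilde a_0-\tilde a_1)$. So $\ob=0$ would give a lifting to $W/p^2$.
\end{proof}

\begin{prop}\label{necessary}
If $(C,G)$ lifts to $R$, then $e\geq q$, and there is a nonzero $t\in H^1(C,N)$ with $F^{n*}t\in k\cdot\ob$.
\end{prop}

\begin{proof}
Let $(C',G')$ be a lifting. Let $j$ be the largest integer with $1\leq j\leq e$ such that $H$ has a deformation over $C'\otimes R/\pi^j$. Choose $\rho:B\to R$ which induces such a deformation of $(C,H)$ modulo $\pi^j$. Then $C'$ is glued by an automorphism $\gamma$ with $\gamma^*x=x+\pi^j\tilde\xi$. Let $\xi$ be the reduction of $\tilde\xi$, and put $t=[\xi]_N$. By Proposition \ref{Illusie}(3), $t$ is the obstruction to extending our deformation of $H$ to $C'\otimes R/\pi^{j+1}$. So $t\neq0$ if $j<e$.

The error of $(\gamma,G_0^\circ,G_1^\circ)$ is
\[\Delta\equiv\pi^{jq}\tilde\xi^q+p(\tilde a_0-\tilde a_1)\pmod{p\pi}.\]
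Thus the $G_i^\circ$ glue modulo $\pi^m$, where $m=\min(jq,e)$. By \eqref{unique} the glued group is the reduction of $G'$, so the class of $\Delta/\pi^m$ is zero. If $jq>e$, this class is a nonzero multiple of $\ob$, contrary to Lemma \ref{mod p2}. Hence $jq\leq e$. It follows that $q\le e$ and $t\neq0$, and the vanishing of the class says that $F^{n*}t\in k\cdot\ob$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main W}]
The classification and the deformation ring are given by Propositions \ref{smooth}, \ref{ordinary}, \ref{supersingular} and Lemma \ref{mod p2}. If $\ks_G$ is an isomorphism, then $r=0$ and the lifting is unique.

Suppose that $\ks_G\neq0$ and $r>0$. By Proposition \ref{Illusie}(3), the liftings of $C$ to $W/p^2$ which carry a lifting of $G$ form a torsor under the kernel of $H^1(C,T_C)\to H^1(C,N_G)$. This kernel has dimension $r-h^0(N_G)$. The dimension is positive: for mixed $G$ we have $h^0(N_G)=0$, and for ordinary $G$ we have $r=2g-2$ and $h^0(N_G)\leq1$. All these liftings of the pair extend to $W$ by Proposition \ref{smooth}.

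In the liftable cases with $\ks_G=0$, either every lifting of $C$ carries a lifting of $G$, or we are in case (1) of Proposition \ref{ordinary}. In the latter case $\ks_H$ has $2g-2$ zeros, and we apply the previous paragraph to $H$.
\end{proof}

\section{Higher order deformation over a ramified ring}\label{higher}

\subsection{Step III}
Although $\ks_G=0$, a deformation of $G$ of high enough order has a nonzero Kodaira-Spencer map. If this map is exactly divisible by $\pi^a$, an error of order $m$ can be corrected by moving the curve in order $m-a$. This is a form of Newton's method. The differential form $\eta$ which appears below is analogous to the forms attached to inseparable reductions of coverings of curves; compare \cite{BT}.

\begin{lemma}\label{Newton}
Let $(\gamma,G_0,G_1)$ be a gluing datum whose error is divisible by $\pi^m$. Put $y=y(G_0)$, and let $\pi^a$ be the exact power of $\pi$ dividing $dy$. Then $a\leq ne$. The pair $(C,G)$ lifts to $R$ if one of the following holds:
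\begin{enumerate}
\item $m>a+e/(p-1)$;
\item $e\geq q$, $y\equiv x^q\bmod\pi^q$, $a=q$ and $m\geq q+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the $\pi$-adic valuation. The operators $\partial^{[i]}=\partial^i/i!$ preserve $\cO(\cU_R)$, and $i\,\partial^{[i]}y=\partial^{[i-1]}\partial y$. Hence
\begin{equation}\label{Hasse}
v(\partial^{[i]}y)\geq a-v(i)\qquad(i\geq1).
\end{equation}
Since $\partial^{[q]}y\equiv1\bmod\pi$, we get $dy\ne0$ and $a\leq v(q)=ne$.

Assume (1) or (2), and put $j=m-a>0$. We have $dy(G_1)\equiv\gamma^*dy\bmod\pi^m$. So by Lemma \ref{coordinate} the Kodaira-Spencer map of each $G_i$ is divisible by $\pi^a$ on $\cU_R$. As $U$ is dense in $U_i$, it is divisible by $\pi^a$ on $\cU_{i,R}$. The two quotients have the same reduction on $U$. Therefore $\eta=dy/\pi^a\bmod\pi$ is a nonzero global section of $\Omega^1_C\otimes N^q$. The cokernel of $\eta:T_C\to N^q$ has finite support, so the map
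\begin{equation}\label{onto}
H^1(C,T_C)\to H^1(C,N^q),\qquad[\xi]_T\mapsto[\eta(\xi)]_{N^q}
\end{equation}
is surjective.

Given $\xi\in\cO(U)$, choose a lifting $\tilde\xi$, and let $\delta$ be the automorphism with $\delta^*x=x+\pi^j\tilde\xi$. If we replace $\gamma$ by $\delta\circ\gamma$, the error changes by $\gamma^*$ of
\[\delta^*y-y=\sum_{i\geq1}\pi^{ij}\,\tilde\xi^{\,i}\,\partial^{[i]}y.\]
The term $i=1$ is $\pi^m\eta(\xi)$ modulo $\pi^{m+1}$. In case (1) we have $v(i)\leq e(i-1)/(p-1)<(i-1)j$ for $i\geq2$. So by \eqref{Hasse} all other terms vanish modulo $\pi^{m+1}$.

In case (2), $\partial^{[i]}y$ is divisible by $\pi^q$ for $i\neq q$, so only the term $i=q$ can also contribute. It is divisible by $\pi^{qj}$, and $qj>q+j=m$ unless $q=j=2$. If $q=j=2$, the total change is $\pi^m(\eta(\xi)+\xi^2)$. The map $[\xi]_T\mapsto[\eta(\xi)+\xi^2]_{N^2}$ is a homomorphism of vector groups over $k$ whose differential is \eqref{onto}, so it is surjective too.

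In all cases we can choose $\xi$ so that the new class of $\Delta/\pi^m$ is zero. We then change the $G_i$, keeping them fixed modulo $\pi^m$, so that the error becomes divisible by $\pi^{m+1}$. The hypotheses now hold with $m+1$ in place of $m$ and with the same $a$. Since $\gamma$ is unchanged modulo $\pi^{m-a}$, the iteration converges to a gluing datum with error zero.
\end{proof}

Suppose now that $e\geq q$. Then $R/\pi^2=k[\pi]/\pi^2$, and we define $c_0,c_1\in k$ by
\[p/\pi^q\equiv c_0+c_1\pi\pmod{\pi^2}.\]

\begin{prop}\label{criterion}
Assume $e\geq q$. The pair $(C,G)$ lifts to $R$ if there are $\xi,u_0,u_1\in\cO(U)$ such that
\begin{enumerate}[\rm(a)]
\item $u_i-c_0a_i\in N^q(U_i)$ for $i=0,1$, and $u_1-u_0=\xi^q$;
\item the form $\eta=du_0+c_0\lambda$ is nonzero;
\item $[\eta(\xi)]_{N^q}+c_1\ob=0$.
\end{enumerate}
If $e<2p$, this condition is also necessary.
\end{prop}

\begin{proof}
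Take $\rho(s_l)=0$ for all $l$. Modulo $\pi^2$ both $\cU_{i,R}$ and $G_i^\circ$ are then trivial deformations, and $\tilde a_i$ becomes $a_i$. The ideal $(\pi^q)$ has square zero in $R/\pi^{q+2}$. By Proposition \ref{Illusie} and Lemma \ref{coordinate}, the deformations $G_i$ modulo $\pi^{q+2}$ which agree with $G_i^\circ$ modulo $\pi^q$ are exactly those with
\[y(G_i)=x^q+p\tilde a_i+\pi^q(\nu_i+\pi\nu_i'),\qquad\nu_i,\nu_i'\in N^q(U_i).\]
Put $u_i=c_0a_i+\nu_i$ and $\eta=du_0+c_0\lambda$. Then $dy(G_0)\equiv\pi^q\eta\bmod\pi^{q+1}$. If $\gamma^*x\equiv x+\pi\xi\bmod\pi^2$, then
\[\gamma^*x^q\equiv x^q+\pi^q\xi^q+\pi^{q+1}c_0\lambda(\xi)\pmod{\pi^{q+2}},\]
and therefore
\begin{equation}\label{key}
\Delta\equiv\pi^q\bigl(\xi^q+u_0-u_1\bigr)+\pi^{q+1}\bigl(\eta(\xi)+c_1(a_0-a_1)+\nu_0'-\nu_1'\bigr)\pmod{\pi^{q+2}}.
\end{equation}
Conditions (a) and (c) say precisely that \eqref{key} vanishes for some $\nu_0',\nu_1'$. Together with (b), they give a lifting by Lemma \ref{Newton}(2).

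Conversely, suppose that $e<2p$ and that a lifting exists. Then $q=p$, and $j=1$ in the proof of Proposition \ref{necessary}, so we may use our present $\rho$ there. That proof shows that $[\xi]_N\neq0$, and that the lifted group agrees with $G_i^\circ$ modulo $\pi^q$. Now \eqref{key} gives (a) and (c), and (b) follows from the next lemma.
\end{proof}

\begin{lemma}\label{eta zero}
Let $q=p$, and suppose that $c_0\in k$ and $\xi,u_0,u_1$ satisfy (a). Then $\eta=du_0+c_0\lambda$ is a global section of $\Omega^1_C\otimes N^p$. If it is zero, then $c_0=0$ and $[\xi]_N=0$.
\end{lemma}

\begin{proof}
Since $du_0=du_1$, we have $\eta=d(u_i-c_0a_i)+c_0(da_i+\lambda)$ for both $i$. The operator $d$ sends $N^p$ into $\Omega_C^1\otimes N^p$, so the first claim follows from \eqref{regular}. The form $x^{p-1}dx$ is not exact, so $\eta=0$ forces $c_0=0$ and $du_i=0$. Then $u_i=w_i^p$ with $w_i\in N(U_i)$, and $\xi=w_1-w_0$.
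\end{proof}

\subsection{Step IV}
It remains to satisfy the conditions of Proposition \ref{criterion} on a covering. We first solve (a) and (b) on a surface over $C$. For this we adjoin roots of separable equations, as in the method of killing coherent cohomology by finite coverings \cite{HL,SS}. Condition (c) can then be met on a curve in this surface whose class is divisible by $p$.

\begin{lemma}\label{surface}
Let $u$ be the coordinate on $\PP^1$. There are a smooth projective connected surface $Y$, a dominant and generically \'etale map $Y\to C\times\PP^1$, a finite open covering $\{Y_l\}$ with $Y_l$ lying over some $U_{i(l)}$, and rational functions $w_{c,l}$ on $Y$ for $c=0,1$, such that
\begin{equation}\label{root}
u-c\,a_{i(l)}-w_{c,l}^q\in N^q(Y_l).
\end{equation}
\end{lemma}

\begin{proof}
Cover $C\times\PP^1$ by finitely many affine open sets $\operatorname{Spec}A_l$, each lying over some $U_{i(l)}$, on which $N$ is generated by a rational function $b_l$. For each pair $(c,l)$, write $u-c\,a_{i(l)}=b_l^q\,\alpha/\beta$ with $\alpha,\beta\in A_l$ and $\beta\neq0$. In a fixed separable closure of $k(C)(u)$ choose a root $z$ of the separable equation
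\[z^q+\beta z=\alpha/\beta,\]
and put $w_{c,l}=b_lz$. Then $u-c\,a_{i(l)}-w_{c,l}^q=b_l^q\,\beta z$. The element $\beta z$ is integral over $A_l$, because
\[(\beta z)^q+\beta^q(\beta z)=\alpha\beta^{q-1}.\]
Let $Y$ be a resolution of singularities of the normalization of $C\times\PP^1$ in the field generated by all these roots, and let $Y_l$ be the preimage of $\operatorname{Spec}A_l$.
\end{proof}

\begin{prop}\label{covering}
There is a finite separable covering $D\to C$ such that $(D,G_D)$ lifts to every $R$ with $e\geq q$, and $H^0(D,\Omega^1_D\otimes N^q)\neq0$.
\end{prop}

\begin{proof}
Take $Y$ as in Lemma \ref{surface}, and let $c\in\{0,1\}$. Since $a_0-a_1\in N^q(U)$, formula \eqref{root} shows that $(w_{c,l}-w_{c,l'})^q$ lies in $N^q(Y_l\cap Y_{l'})$. As $Y$ is normal, $w_{c,l}-w_{c,l'}$ lies in $N(Y_l\cap Y_{l'})$. These differences define a class $t_c\in H^1(Y,N)$. By \eqref{regular} and \eqref{root}, the form
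\[\eta_c=du+c\lambda=d\bigl(u-c\,a_{i(l)}-w_{c,l}^q\bigr)+c\,(da_{i(l)}+\lambda)\]
is a global section of $\Omega^1_Y\otimes N^q$. Since $dx\wedge\eta_c=dx\wedge du\neq0$, the map
\[\psi_c=(\theta,\eta_c):T_Y\to N\oplus N^q\]
is generically an isomorphism.

Apply Lemma \ref{Lefschetz} to $\psi_0$ and $\psi_1$. We obtain a smooth connected curve $D\subset Y$ such that, for $c=0,1$, every class in $H^1(D,N\oplus N^q)$ which comes from $Y$ lies in $\psi_c(H^1(D,T_D))$. Since $D$ is general, it is not contained in the polar locus of $u$ or of any $w_{c,l}$, and the forms $dx,\eta_0,\eta_1$ restrict to nonzero forms on it. In particular $D\to C$ is finite and separable, and the last assertion holds.

Give $D$ the chart of Lemma \ref{functorial}, with open sets $U_i'$ and intersection $U'$. The conditions of Proposition \ref{criterion} depend on $a_i'$ only modulo $N^q(U_i')$. So we may check them with $a_i$ in place of $a_i'$.

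Let $R$ have $e\geq q$. After multiplying $\pi$ by a Teichm\"uller unit, we may assume that $c:=c_0$ is $0$ or $1$. Because $U_i'$ is affine, there is a rational function $w_i$ on $D$ such that $w_i-w_{c,l}$ is a section of $N$ on $U_i'\cap Y_l$ for all $l$. The difference $w_0-w_1$ is regular on $U'$, and up to sign its class in $H^1(D,N)$ is the restriction of $t_c$. The class $\ob$ comes from $C$, hence also from $Y$. By the choice of $D$, there is $\xi\in\cO(U')$ with
\[[\xi]_N=[w_0-w_1]_N,\qquad[\eta_c(\xi)]_{N^q}=-c_1\ob.\]
We are free to change $w_i$ by elements of $N(U_i')$, so we may assume that $\xi=w_0-w_1$. Put $u_i=u-w_i^q$. Then $u_i-c\,a_i\in N^q(U_i')$ by \eqref{root}. Moreover $u_1-u_0=\xi^q$ and $du_0+c\lambda=\eta_c\neq0$. Thus (a), (b) and (c) hold, and $(D,G_D)$ lifts to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main R}]
If $q=1$, everything follows from Proposition \ref{smooth}, with $D=C$. Let $q>1$. Part (1) is contained in Proposition \ref{necessary}. Part (2) follows from Proposition \ref{covering} and from part (1) applied to $G_D$, which also has inseparable degree $q$. Part (3) follows from Lemma \ref{Newton}(1), since $a\leq ne$.
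\end{proof}

\section{Application: curves over a Shimura curve}\label{application}

We return to the curve $X$ of Section \ref{example}. The group $H_X$ is mixed, since its Kodaira-Spencer map is nonzero and $\deg N_{H_X}=\deg T_X<0$. For a non-constant map $f:C\to X$, Corollary \ref{degree} shows that the inseparable degree of $f^*H_X$ is that of $f$. So the main theorems take the following form.

\begin{cor}
Let $A\to C$ be a family of fake elliptic curves whose moduli map $C\to X$ is non-constant, of inseparable degree $q$. The family lifts to $W$ together with its base if and only if $q=1$. If it lifts to $R$, then $e\geq q$. After a suitable separable base change it lifts to every $R$ with $e\geq q$.

In particular, the inseparable degrees of the special fibers of finite maps from smooth proper $R$-curves to $\cX_R$ are exactly the powers of $p$ which do not exceed $e$.
\end{cor}

Finally we show that, without a covering, liftability is not a numerical property.

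\begin{prop}\label{not numerical}
For every $q=p^n>1$ there are separable coverings $D\to X$ and $D'\to X$ of the same degree and the same genus, with the following property. Put $G=F^{n*}H_X$. Then $(D,G_D)$ lifts to every $R$ with $e\geq q$, and $(D',G_{D'})$ lifts to no $R$.
\end{prop}

\begin{proof}
Use the notation of Section \ref{obstruction} for $(X,H_X)$, so that $N\cong T_X$ and $B=W$. For a curve $Z$ finite over $X$ consider the $q$-linear map
\[\kappa_Z:H^1(Z,N)\oplus k\to H^1(Z,N^q),\qquad(t,b)\mapsto F^{n*}t+b^q\,\ob.\]
Take $D$ from Proposition \ref{covering}. By Proposition \ref{necessary} and Lemma \ref{functorial}, it is enough to find a separable covering $D'$ of the same degree and genus with $\kappa_{D'}$ injective.

We first show that $\kappa_X$ is injective. For $n=1$ this follows from Lemma \ref{eta zero}, because $\Omega_X^1\otimes N^p$ has negative degree. The proof of that lemma, with $c_0=0$, also shows that $F^*:H^1(X,N^{p^i})\to H^1(X,N^{p^{i+1}})$ is injective for all $i\ge0$. For general $n$, take as $\Phi_i$ the $n$-th iterates of the liftings used for $n=1$. If $\phi^*x=x^p+pa$, then $\phi^{n*}x\equiv x^q+pa^{q/p}\bmod p^2$. So $\kappa_X$ is the map for $n=1$ followed by $F^{(n-1)*}$, and it is injective.

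Let $d$ be the degree of $D\to X$, and put $\mu=g(D)-1-d(g(X)-1)$. Since $H^0(D,\Omega^1_D\otimes N^q)\neq0$, we have $g(D)-1\geq qd(g(X)-1)$. Hence $\mu\geq d$, and in particular $d\geq2$. Take $d$ copies of $X$ and $\mu$ distinct points of $X$. Over each of these points glue two of the copies, in such a way that the resulting nodal curve $Z$ is connected. It has degree $d$ over $X$ and arithmetic genus $g(D)$. For $L=N$ and $L=N^q$ we have $H^0(Z,L)=0$ and an exact sequence
\[0\to\bigoplus_{\text{nodes }P}L|_P\to H^1(Z,L)\to H^1(X,L)^{\oplus d}\to0.\]
The map $F^{n*}$ is bijective on the left terms, and $\kappa_X$ is injective. So $\kappa_Z$ is injective.

Now we smooth $Z$ over $X$. Above a small Zariski neighborhood of each chosen point, with local parameter $\varpi$, the two glued sheets have the equation $w(w-\varpi)=0$. Deform this to $w(w-\varpi)=z$ over $k[z]/z^m$. Away from the chosen points the covering is \'etale and deforms uniquely, so the local deformations glue. By \cite[5.1.4]{EGA} we get a finite flat covering of $X_{k[[z]]}$ whose generic fiber is smooth and generically \'etale over $X$. It descends to a finitely generated subalgebra of $k[[z]]$. Thus $Z$ is a fiber of a flat family of coverings over an integral $k$-variety, whose general fiber is smooth, connected and separable over $X$. Near the point corresponding to $Z$, the groups $H^1(N)$ and $H^1(N^q)$ form vector bundles compatible with base change, and the injectivity of $\kappa$ is an open condition. A general fiber is the required $D'$.
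\end{proof}

\appendix

\section{Curves of degree divisible by $p$ on a surface}\label{appendix}

\begin{lemma}\label{Lefschetz}
Let $Y$ be a smooth projective connected surface over $k$, with a very ample bundle $\cO(1)$. Let $\cE$ be a rank 2 bundle and $\psi:T_Y\to\cE$ a map which is generically an isomorphism. Let $m$ be a sufficiently large multiple of $p$. Then a general $D\in|\cO(m)|$ is smooth and connected, and
\[\operatorname{im}\bigl(H^1(Y,\cE)\to H^1(D,\cE)\bigr)\subset\operatorname{im}\bigl(\psi:H^1(D,T_D)\to H^1(D,\cE)\bigr).\]
Moreover, a given nonzero rational $1$-form on $Y$ restricts to a nonzero form on a general $D$.
\end{lemma}

\begin{proof}
A general $D$ is smooth and connected by Bertini's theorem. Passing through a given point with a given tangent direction imposes two independent conditions on $D$. So if $\Sigma$ is a subvariety of the threefold of tangent directions, a general $D$ has no tangent in $\Sigma$ when $\dim\Sigma\leq1$, and finitely many when $\dim\Sigma\leq2$. Applying this to the directions killed by a $1$-form proves the last assertion.

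Let $Z$ be the largest effective divisor such that $\psi$ factors through a map $\psi':T_Y\to\cE(-Z)$. Then $\psi'$ has rank $2$ outside a curve, and rank $0$ at only finitely many points. Hence the directions killed by $\psi'$ form a set of dimension at most $1$. For general $D$ the map $T_D\to\cE(-Z)|_D$ therefore vanishes nowhere. With $M=(\det\cE)(-Z)$, we get an exact sequence
\[0\to T_D(Z)\to\cE|_D\to\Omega^1_D\otimes M\to0.\]
The last map sends $v$ to $\psi'(\cdot)\wedge v$, so it is induced by a map $\cE\to\Omega^1_Y\otimes M$ defined on $Y$. Also $H^1(D,T_D)\to H^1(D,T_D(Z))$ is surjective. It thus suffices to prove that the restriction
\[H^1(Y,\Omega^1_Y\otimes M)\to H^1(D,\Omega^1_D\otimes M)\]
is zero.

By Serre duality on $D$, this can be tested by multiplying with sections of $M^{-1}|_D$. For large $m$ we have $H^1(Y,M^{-1}(-m))=0$, so all these sections extend to $Y$. We are reduced to showing that $H^1(Y,\Omega_Y^1)\to H^1(D,\Omega^1_D)$ is zero. Its composite with the Gysin isomorphism $H^1(D,\Omega^1_D)\to H^2(Y,\Omega^2_Y)$ is, up to sign, the cup product with $c_1(\cO(D))\in H^1(Y,\Omega^1_Y)$. This class is $m\,c_1(\cO(1))$, which is zero because $p$ divides $m$.
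\end{proof}

\end{document}
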